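# Positive Bidiagonal Factorizations of Banded Matrices: Classification, Stability Radius, and Toeplitz Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-infinite banded totally positive matrix with $p$ subdiagonals and $q$ superdiagonals is known to have a positive bidiagonal factorization exactly when $p+q-2$ series converge. All such factorizations are determined here. They correspond bijectively, through explicit formulas, to pairs of totally nonnegative unitriangular matrices of orders $p$ and $q$.

Either every factorization of a matrix continues analytically under perturbations within the band, or none does. The first case occurs exactly in the interior of the totally nonnegative class, which is characterized by decay estimates for initial minors. This holds in operator norm and, for unbounded matrices, in relative norm. The interior is dense among banded totally positive matrices, the entrywise distance to its boundary is computed exactly, and the factorizations of an interior matrix form $p!\,q!$ connected components.

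For banded totally positive finite modifications of Toeplitz matrices, the boundary determinant has no zero inside the limiting spectral interval, in any bandwidth.

## 1. Introduction

A positive bidiagonal factorization (PBF) of a matrix with $p$ subdiagonals and $q$ superdiagonals consists of $p$ lower factors, a diagonal factor, and $q$ upper factors, all positive where their shape permits. It is the hypothesis of the Favard theorem in [2], and it forces banded total positivity (BTP). Mañas [13] decided which semi-infinite BTP matrices have a PBF, and which prescribed PBFs vary analytically with the matrix. That paper leaves open the shape of the set of all PBFs beyond two factors. It also asks whether every interior point of the PBF class has an analytically varying PBF. Both problems are solved here in every bandwidth, without a boundedness assumption.

*The set of all factorizations.* By [13, Theorem 2.19 and Corollary 2.20], a PBF exists if and only if $p+q-2$ series converge, and then all sufficiently small initial entries are admissible. Theorem 2.3 gives the exact admissible set. The terms of the series define an infinite product $K_*$ of $p\times p$ matrices. The lower factorizations correspond to the matrices $K_*g$, with $g$ unitriangular and totally nonnegative (TN). The vertex $g=I$ is the unique global minimizer of the Favard normalization. For Toeplitz matrices a minimizer was found in [13, Theorem 4.14], without global uniqueness.

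The case $p=2$ is Wall's theory of chain sequences [19]. The vertex plays the role of the canonical factorization of a disconjugate operator [18, 8, 7]. The closest precedent for the whole cone is Karp's theorem [10] that a flag of polynomials is TN exactly when its Wronskians have no positive zeros. The continuity argument used below goes back to Lusztig [12] and also underlies Karp's proof.

*Stability as a property of the matrix.* Interiority was shown in [13] to imply analytic dependence for Toeplitz matrices and for factors with distinct limits. Theorem 3.1 proves this for every matrix and every one of its PBFs. It also gives an intrinsic criterion and the exact entrywise distance to the loss of positivity. Theorem 3.4 finds the connected components of the set of PBFs and decides which PBFs can keep their initial entries. Theorem 3.7 shows that the stable matrices are dense, whereas [13, Theorem 2.29] and [4] approximate by matrices that need not be stable.

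The necessity proof extends the pivot estimate of [13, Proposition 3.23] from the main diagonal to all diagonals. For finite matrices, testing an interval at two checkerboard corners is due to Garloff and Adm [6, 1], and spectral-radius bounds for componentwise perturbations are classical [9]. The decay condition and its density are analogues of integral separation for differential systems [15, 16].

*Toeplitz tails.* The asymptotics in [13] for finite modifications of Toeplitz matrices assume that a boundary determinant does not vanish. This was proved there for $\min(p,q)=1$, for changes of the first entry, and for reordered constant factors with $p+q\le5$. The general case was posed as a question. Theorem 4.1 settles it by counting sign changes.

Sections 2, 3, and 4 treat these three subjects.

## 2. Banded total positivity and the cone of factorizations

Initial minors serve as coordinates on the BTP class. They determine a product of $p\times p$ matrices that carries the initial data of a factorization from one row to the next.

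### 2.1. Initial minors and Metelmann factors

Fix $p,q\ge1$. Indices start at zero, and a banded matrix is a real semi-infinite matrix supported in $-q\le i-j\le p$. Inequalities and absolute values of matrices are entrywise. A matrix is TN if no minor is negative. A banded matrix is BTP if $\det T[I,J]>0$ whenever the increasing lists $I,J$ satisfy $-q\le i_a-j_a\le p$ for all $a$.

Let $\mathcal L(a)$ be unit lower bidiagonal with entry $a(n)$ at $(n,n-1)$. A PBF is a product
$$
T=L_1\cdots L_p\,D\,U_q\cdots U_1=LDU,\qquad L_i=\mathcal L(a_i),\quad U_j=\mathcal L(b_j)^{\mathsf T},\tag{2.1}
$$
with $D=\operatorname{diag}[d_n]$ and all $a_i(n),b_j(n),d_n$ positive. Its *initial entries* are $a_i(n)$ for $n\le p-i$ and $b_j(n)$ for $n\le q-j$.

A *Metelmann product* has the form (2.1) with zero initial entries and all other entries positive. Its factors are marked by hats. A matrix is BTP if and only if it is a Metelmann product, and a PBF implies BTP [14, 3]; see [13, Sections 2.1 and 2.3] for the semi-infinite case.

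Let $\Lambda$ be the upper shift, so that $\Lambda^kT$ is $T$ without its first $k$ rows. For $-q\le k\le p$, let $T_{k,n}$ be the leading $n\times n$ block of $\Lambda^kT$ if $k\ge0$, and of $T(\Lambda^{\mathsf T})^{-k}$ if $k<0$. Put
$$
\tau_k(n)=\det T_{k,n},\qquad \tau_k(0)=1,\qquad \delta_k(n)=\tau_k(n+1)/\tau_k(n).
$$
For BTP $T$ and $n\ge0$, define
$$
\rho_0(n)=\frac{\tau_1(n)\tau_{-1}(n)}{\tau_0(n)\tau_0(n+1)},\qquad
\rho_k(n)=\frac{\tau_{k+1}(n)\tau_{k-1}(n+1)}{\tau_k(n)\tau_k(n+1)}\quad(1\le k<p).\tag{2.2}
$$
For $1\le k<q$, let $\rho_{-k}$ be the sequence $\rho_k$ of $T^{\mathsf T}$. Write $\gamma_k(n)=\rho_k(n)/\rho_k(n-1)$.

**Lemma 2.1 (Shifted factorizations).** *Let $T$ be BTP. Put $c_k(n)=\delta_{k-1}(n)/\delta_k(n-1)$ for $1\le k\le p$, and $c_{-j}=\widehat b_{q-j}$ for $0\le j<q$. For $0\le k\le p$,*
$$
\Lambda^kT=\mathcal L(\widehat a_1(\cdot+k))\cdots\mathcal L(\widehat a_{p-k}(\cdot+k))\;\operatorname{diag}[\delta_k(n)]\;\mathcal L(c_k)^{\mathsf T}\cdots\mathcal L(c_{1-q})^{\mathsf T},\tag{2.3}
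$$
$$
\widehat a_{p-k+1}(n+k)=\delta_k(n)/\delta_{k-1}(n)\qquad(k\ge1,\ n\ge0).\tag{2.4}
$$
*Conversely, a banded matrix with all $\tau_k(n)>0$ is BTP.*

*Proof.* The case $k=0$ is the Metelmann product. Let $k\ge1$. For $i\le p-k$, the equality $\widehat a_i(k)=0$ gives $\Lambda^k\widehat L_i=\mathcal L(\widehat a_i(\cdot+k))\Lambda^k$. Also $\Lambda^k\widehat L_{p-k+1}=V_k\Lambda^{k-1}$, where $V_k$ is upper bidiagonal with diagonal $\widehat a_{p-k+1}(n+k)$ and superdiagonal one.

Thus $\Lambda^kT$ is the lower product in (2.3) times the upper triangular matrix $V_k\cdots V_1DU$, whose diagonal must be $\delta_k$. This gives (2.4). The identity $V_k\operatorname{diag}[\delta_{k-1}]=\operatorname{diag}[\delta_k]\mathcal L(c_k)^{\mathsf T}$ then gives (2.3).

Conversely, $d_n=\delta_0(n)$, (2.4), and its transpose define a Metelmann product with the given minors $\tau_k(n)$. Each band entry $(i,j)$ is the last diagonal entry of some $T_{k,n}$, with cofactor $\tau_k(n-1)\ne0$. Induction on $i+j$ shows that the two matrices agree. ∎

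Substitution of (2.4) in (2.2) gives
$$
\begin{aligned}
\gamma_k(n)&=\widehat a_{p-k}(n+k)\,c_k(n)\frac{\delta_k(n-1)}{\delta_k(n)}=\frac{c_k(n)}{c_{k+1}(n)}&&(k\ge0),\\
\gamma_k(n)&=\frac{\widehat a_{p-k}(n+k)}{\widehat a_{p-k+1}(n+k)},\qquad
\gamma_{-k}(n)=\frac{c_{-k}(n+k)}{c_{1-k}(n+k)}&&(k\ge1).
\end{aligned}\tag{2.5}
$$
Moreover, for $0\le i<p$ and $1\le k<p$,
$$
\pi_i(n):=\frac{\tau_{i+1}(n)}{\tau_i(n)}=\prod_{t=1}^n\widehat a_{p-i}(t+i),\qquad \rho_k(n)=\frac{\pi_k(n)}{\pi_{k-1}(n+1)}.\tag{2.6}
$$
Hence the sums $\mathfrak S_k=\sum_{n\ge0}\rho_k(n)$, $k\ne0$, are the series of [13].

### 2.2. A complete parametrization

All PBFs of $T$ have the same $L,D,U$, so the two triangular sides can be treated separately. As in [13], the *initial-condition matrix* of $L=L_1\cdots L_p$ is the upper unitriangular $p\times p$ matrix $K$ whose column $K_j$ is a multiple of $L_1\cdots L_je_0$, for $0\le j<p$.

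Let $\mathcal N$ be the group of real upper unitriangular $p\times p$ matrices and $\mathcal N_{\ge0}$ its TN part. Let $\mathcal N_{>0}$ be the part where every minor not forced to vanish is positive. Put $x_k(t)=I+te_{k-1}e_k^{\mathsf T}$. Let $\Delta_k$ be the minor in the first $k$ rows and last $k$ columns, so that $\Delta_0=\Delta_p=1$. The following facts are classical [12, 5, 17].

- **(a)** A matrix of $\mathcal N$ lies in $\mathcal N_{>0}$ if and only if its minors with rows $0,\dots,s-1$ and consecutive columns are positive. For a matrix of $\mathcal N_{\ge0}$, positivity of all $\Delta_k$ suffices, since nonsingular TN matrices have positive principal minors.
- **(b)** The set $\mathcal N_{\ge0}$ is closed, its interior is $\mathcal N_{>0}$, and $\mathcal N_{>0}\mathcal N_{\ge0}\subset\mathcal N_{>0}$.
- **(c)** The set $\mathcal N_{\ge0}$ is a disjoint union of cells $\mathcal N^w$, $w\in S_p$. Two matrices lie in the same cell exactly when their corresponding upper right rectangular submatrices have equal ranks. For a reduced word $(k_1,\dots,k_{\ell(w)})$ of $w$, the product $\prod_i x_{k_i}(t_i)$ maps $(0,\infty)^{\ell(w)}$ homeomorphically onto $\mathcal N^w$. The longest permutation gives $\mathcal N_{>0}$.

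Define
$$
G_n=x_1(\rho_1(n))\cdots x_{p-1}(\rho_{p-1}(n)),\qquad \Gamma_n=G_0\cdots G_{n-1}.
$$
The matrices $x_k$ and $x_l$ commute for $|k-l|>1$. In $\Gamma_{p-1}$, the factors $x_k(\rho_k(n))$ with $n+k<p$ can therefore be moved to the left of the others. Their product is
$$
X=\prod_{n=0}^{p-2}x_1(\rho_1(n))\cdots x_{p-1-n}(\rho_{p-1-n}(n)),\tag{2.7}
$$
which follows a reduced word of the longest permutation. Thus $\Gamma_{p-1}\in\mathcal N_{>0}$, and the same holds for any product of $p-1$ consecutive $G_n$.

**Lemma 2.2 (Factors from corner minors).** *Let $K\in\mathcal N$ and $M_n=\Gamma_n^{-1}K$. Then $K$ is the initial-condition matrix of a positive factorization of $L$ if and only if $K\in\mathcal N_{>0}$ and all $\Delta_k(M_n)>0$. This factorization is unique. Its initial entries and $K$ determine each other by rational formulas independent of $L$. Its other entries are*
$$
a_{p-k+1}(n+k)=\widehat a_{p-k+1}(n+k)\,
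\frac{\Delta_k(M_{n+1})\,\Delta_{k-1}(M_n)}{\Delta_k(M_n)\,\Delta_{k-1}(M_{n+1})},\qquad 1\le k\le p,\ n\ge0.\tag{2.8}
$$

*Proof.* Let $\mathcal V$ be the space of finitely supported columns. The $p$th subdiagonal of $L$ has no zeros, so any $p$ consecutive classes $\bar e_s$ form a basis of $\mathcal V/L\mathcal V$. Identify this quotient with $\mathbb R^p$ through $\bar e_0,\dots,\bar e_{p-1}$. For $0\le j\le p$ and $s\ge0$, put $\mathcal K_j=\operatorname{span}(K_j,\dots,K_{p-1})$ and
$$
\sigma_j(s)=(-1)^{js}\det[\bar e_s,\dots,\bar e_{s+j-1},K_j,\dots,K_{p-1}].
$$
Note that $\sigma_j(0)=1$. It will be shown that $K$ is admissible exactly when all $\sigma_j(s)>0$.

*From factors to determinants.* Let $F_j=L_1\cdots L_j$ and $f_j(s)=(F_j)_{s+j,s}$. The space $F_j\mathcal V/L\mathcal V\cong\mathcal V/L_{j+1}\cdots L_p\mathcal V$ has dimension $p-j$ and contains $K_j,\dots,K_{p-1}$. It therefore equals $\mathcal K_j$. So the class of $F_je_s=e_s+\dots+f_j(s)e_{s+j}$ lies in $\mathcal K_j$. Substituting this for the first column of $\sigma_j(s)$, and comparing extreme diagonals in $F_j=F_{j-1}L_j$, gives
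$$
f_j(s)\,\sigma_j(s+1)=\sigma_j(s),\qquad a_j(s+1)=f_j(s)/f_{j-1}(s+1).\tag{2.9}
$$
Hence all $\sigma_j(s)$ are positive, and $K$ determines the factors.

*From determinants to factors.* Suppose all $\sigma_j(s)>0$. Since $\sigma_j(s+1)\ne0$, exactly one vector of $e_s+\operatorname{span}(e_{s+1},\dots,e_{s+j})$ has its class in $\mathcal K_j$. Take it as column $s$ of $F_j$. Then $F_0=I$, $F_p=L$, and $F_je_0$ is a multiple of $K_j$ for $j<p$.

Choose $a_j(s+1)$ so that
$$
F_je_s-F_{j-1}e_s-a_j(s+1)F_{j-1}e_{s+1}\in\operatorname{span}(e_{s+2},\dots,e_{s+j}).
$$
The class of this vector lies in $\mathcal K_{j-1}$, so the vector vanishes because $\sigma_{j-1}(s+2)\ne0$. Thus $F_j=F_{j-1}\mathcal L(a_j)$. The identities (2.9) hold as before and give $a_j>0$.

*Evaluation.* For $s+j\le p$, Laplace expansion and the triangularity of $K$ give
$$
\sigma_j(s)=\det K[\{0,\dots,s-1\},\{j,\dots,j+s-1\}].
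$$
By (a), these numbers are positive exactly when $K\in\mathcal N_{>0}$. By (2.9) they determine the initial entries. Conversely, the vectors $F_je_0$, $j<p$, involve only initial entries.

For $0\le i<p$, let $v_i(n)$ be the class of $\widehat L_1\cdots\widehat L_{p-1-i}\,e_{n+i}$, and put $v_{-1}=0$. The initial zeros give $v_i(0)=\bar e_i$. Expanding $\widehat L_{p-i}e_{n+i}$ gives
$$
v_{i-1}(n+1)=v_i(n)+\widehat a_{p-i}(n+i+1)\,v_i(n+1).
$$
By (2.6), the vectors $y_i(n)=(-1)^n\pi_i(n)v_i(n)$ satisfy
$$
y_0(n+1)=y_0(n),\qquad y_i(n+1)=y_i(n)+\rho_i(n)\,y_{i-1}(n+1).
$$
They are therefore the columns of $\Gamma_n$.

Now $v_i(n)\in\bar e_{n+i}+\operatorname{span}(\bar e_{n+i+1},\dots,\bar e_{n+p-1})$. In $\sigma_{p-k}(n+k)$, the columns $\bar e_{n+i}$, $k\le i<p$, can thus be replaced by $v_i(n)$. Multiplying the matrix by $\Gamma_n^{-1}$ and expanding yields
$$
\sigma_{p-k}(n+k)=\frac{\Delta_k(M_n)}{\pi_k(n)\cdots\pi_{p-1}(n)},\qquad 0\le k\le p.\tag{2.10}
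$$
This completes the criterion, and substitution in (2.9) gives (2.8). ∎

**Theorem 2.3 (All global positive factorizations).** *Let $T=LDU$ be BTP. The matrix $L$ has a positive factorization if and only if $\mathfrak S_1,\dots,\mathfrak S_{p-1}$ are finite. In that case $K_*=\lim\Gamma_n$ exists, with*
$$
(K_*)_{i,j}=\sum_{0\le n_{i+1}\le\dots\le n_j}\rho_{i+1}(n_{i+1})\cdots\rho_j(n_j),\qquad i<j,
$$
*and $(L_1,\dots,L_p)\mapsto K$ is a bijection from the positive factorizations of $L$ onto $K_*\mathcal N_{\ge0}$.*

The first assertion is the criterion of [13]; the proof recovers it.

*Proof.* The first step is to show that $K$ is admissible exactly when every $M_n$ lies in $\mathcal N_{>0}$. This condition is sufficient by Lemma 2.2.

Conversely, let $K$ be admissible and suppose $M_n\in\mathcal N_{>0}$. Join $M_n$ to $M_{n+1}$ by multiplying on the left by $x_k(-t)$, $0\le t\le\rho_k(n)$, for $k=1,\dots,p-1$ in turn. On the $k$th segment the only corner minor that changes is $\Delta_k$. It moves affinely from $\Delta_k(M_n)$ to $\Delta_k(M_{n+1})$, so all corner minors stay positive. A first point of the path outside $\mathcal N_{>0}$ would lie in $\mathcal N_{\ge0}$, contrary to (a). Hence $M_{n+1}\in\mathcal N_{>0}$.

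For admissible $K$ it follows that
$$
0<(M_n)_{k-1,k}=K_{k-1,k}-\sum_{s<n}\rho_k(s),
$$
so the series converge.

If they converge, the entries of $\Gamma_n$ increase to the stated sums, which are at most $\mathfrak S_{i+1}\cdots\mathfrak S_j$. An admissible $K$ then has $K_*^{-1}K=\lim M_n\in\mathcal N_{\ge0}$. Conversely, if $K=K_*g$ with $g\in\mathcal N_{\ge0}$, then
$$
M_n=(G_nG_{n+1}\cdots)\,g,\tag{2.11}
$$
which lies in $\mathcal N_{>0}$ by (2.7) and (b). ∎

Applied to $T^{\mathsf T}$, the theorem gives a parameter $h$ of order $q$ for the upper side. The PBFs of $T$, when they exist, are thus indexed by all pairs $(g,h)$. The PBF with parameters $(I,I)$ will be called *principal*.

**Corollary 2.4 (The global minimizer).** *Every positive factorization satisfies $\det K[I,J]\ge\det K_*[I,J]$ for all $I,J$. The equalities $K_{k-1,k}=\mathfrak S_k$ hold for all $k$ only when $g=I$.*

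*Proof.* Apply Cauchy–Binet to $K_*g$, using $\det g[J,J]=1$. Next, $K_{k-1,k}=\mathfrak S_k+g_{k-1,k}$. By (c), the first superdiagonal of $g$ vanishes only for $g=I$. ∎

**Example 2.5 (Three factors).** Let $p=3$, with all noninitial entries $\widehat a_i(n)$ equal to one, so that $\rho_1=\rho_2=1$. Put $u=a_1(1)$, $v=a_2(1)$, $w=a_1(2)$. Then
$$
vw\,\Delta_1(M_n)=1-n(u+v)+\tbinom n2vw,\qquad uw\,\Delta_2(M_n)=1-nw+\tbinom{n+1}2uw.
$$
The first values of $n$ give the seven polynomials of [13, Example 2.10].

## 3. Stability of all factorizations

Let $W$ be a banded matrix with positive entries throughout the band. Let $\mathcal B_W$ be the Banach space of banded matrices with finite norm $\|E\|_W=\sup|E_{i,j}|/W_{i,j}$. The choice $W=T$ gives the relative norm. For the band of ones, $W=\mathbf 1$, one has $\|E\|_{\mathbf 1}\le\|E\|_2\le(p+q+1)\|E\|_{\mathbf 1}$, so this choice gives the operator-norm topology.

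Two PBFs are compared through the logarithms of the ratios of corresponding entries, measured in $\ell^\infty$. A PBF of $T$ is *stable* if it extends to a choice of PBFs near $T$ in $\mathcal B_W$ for which these logarithms form a real analytic map into $\ell^\infty$. For $W=\mathbf 1$ this agrees with analytic dependence in the supremum norms of the factors. Indeed, every PBF of a norm-interior matrix has entries bounded above and away from zero [13, Proposition 3.23].

A nonnegative sequence $a$ is *geometric* if $\prod_{t=s+1}^na(t)\le C\theta^{n-s}$ for all $n\ge s\ge0$, with constants $C$ and $0<\theta<1$. Put $\Sigma=\operatorname{diag}[(-1)^n]$ and write $\operatorname{spr}$ for the spectral radius. For BTP $T$, define
$$
r(T)=\inf_{-q\le k\le p,\ n\ge1}\ \frac1{\operatorname{spr}\bigl(|T_{k,n}^{-1}|\,W_{k,n}\bigr)}.
$$

**Theorem 3.1 (Interior points and the exact radius).** *For a BTP matrix $T\in\mathcal B_W$, the following are equivalent:*

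1. *$T$ is an interior point of the TN class in $\mathcal B_W$.*
2. *$T$ is an interior point of the PBF class.*
3. *Both matrices $T\pm t\Sigma W\Sigma$ are BTP for some $t>0$.*
4. *$T\ge\kappa W$ for some $\kappa>0$, and the $p+q-1$ sequences $\gamma_k$, $-q<k<p$, are geometric.*
5. *$T$ has a PBF, and every PBF of $T$ is stable.*
6. *Some PBF of $T$ is stable with its initial entries fixed.*

*The distances from $T$ to the complements of the TN, BTP, and PBF classes all equal $r(T)$. This number is also the supremum of the $t\ge0$ for which both matrices $T\pm t\Sigma W\Sigma$ are BTP.*

For $W=\mathbf 1$, stability of a PBF implies the pairwise conditions of [13, Proposition 3.17]. Thus every PBF of a norm-interior matrix satisfies them, which answers the first question in [13, Section 5].

The proof estimates the pivots $\delta_k(n)$, identifies $r(T)>0$ with condition (4), and then passes to the factors through (2.8).

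### 3.1. Pivots and geometric decay

**Lemma 3.2 (A uniform bound for the pivots).** *Let $T$ be BTP and $r=r(T)$.*

1. *Suppose $r>0$. For every complex $E$ supported in the band with $\|E\|_W<r$, all sections $(T+E)_{k,n}$ are invertible, and*
$$
\left|\frac{\delta_k(n;T+E)}{\delta_k(n;T)}-1\right|\le\frac{\|E\|_W}{r}.\tag{3.1}
$$
*If $E$ is real, then $T+E$ is BTP.*
2. *If both matrices $T\pm t\Sigma W\Sigma$ are BTP, then $t\le r$.*

*Proof.* Fix $A=T_{k,n+1}$ and $V=W_{k,n+1}$, and write $E$ also for the corresponding section. Since $A$ is TN and nonsingular, $|A^{-1}|=\Sigma A^{-1}\Sigma$.

(1) One has $\operatorname{spr}(A^{-1}E)\le\|E\|_W\operatorname{spr}(|A^{-1}|V)<1$. Thus $A+sE$ is invertible for $0\le s\le1$. For real $E$ its determinant stays positive, so $T+E$ is BTP by Lemma 2.1.

Let $\delta=\delta_k(n;T)$. Define a row $u$ and a column $v$ by $uA=\delta e_n^{\mathsf T}$ and $Av=\delta e_n$. They alternate in sign, and $u_n=v_n=1$. Let $N$ be $T_{k,n}^{-1}$ bordered by a zero last row and column, so that $|N|=\Sigma N\Sigma$.

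Replace the last row of $A+E$ by the combination of rows given by $u$, and likewise the last column using $v$. This leaves the leading principal minors unchanged and turns $A$ into $T_{k,n}\oplus\delta$. The Schur complement formula and a Neumann series now give
$$
\delta_k(n;T+E)=\delta+\sum_{j\ge0}(-1)^j\,uE(NE)^jv.
$$
Put $\omega_j=|u|V(|N|V)^j|v|\ge0$. For the section $E=-t\Sigma V\Sigma$ with $0<t<r$, the right side equals $\delta-\sum\omega_jt^{j+1}$, and it is positive. Hence
$$
\sum_{j\ge0}\omega_jr^{j+1}\le\delta.\tag{3.2}
$$
For general $E$, the series has modulus at most $\sum\omega_j\|E\|_W^{j+1}\le\delta\|E\|_W/r$.

(2) The matrix $B=A-t\Sigma V\Sigma$ is a section of one of the two given matrices. The resolvent identity, conjugated by $\Sigma$, reads
$$
|B^{-1}|-|A^{-1}|=t\,|A^{-1}|V|B^{-1}|.
$$
Let $\xi\ge0$ be a left eigenvector of $|A^{-1}|V$ for its spectral radius $\lambda$. Then $(1-t\lambda)\,\xi|B^{-1}|=\xi|A^{-1}|$. The right side is nonnegative and nonzero, so $t\lambda<1$. ∎

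**Lemma 3.3 (The decay criterion).** *For BTP $T\in\mathcal B_W$, condition (4) of Theorem 3.1 holds if and only if $r(T)>0$. In that case, with $\epsilon=r(T)/\|T\|_W$,*
$$
\rho_k(n)\le\epsilon^{-1}(1-\epsilon)^{n-s}\rho_k(s),\qquad n\ge s\ge0,\quad -q<k<p.\tag{3.3}
$$

*Proof.* By transposition it suffices to consider $k\ge0$.

*Necessity.* Let $r=r(T)>0$. The matrix $T-tW$ is BTP for $0\le t<r$, so $T\ge rW$.

Let $k<p$ and keep the notation of Lemma 3.2. The vectors $u$ and $v$ are the last row and last column of the inverses of the unit triangular factors of $A$, which are given by (2.3). The absolute value of each inverse is a product of nonnegative matrices with unit diagonal, so it dominates each of them. Retaining the two innermost factors gives
$$
|u_s|\ge\prod_{t=s+1}^n\widehat a_{p-k}(t+k),\qquad |v_s|\ge\prod_{t=s+1}^nc_k(t).
$$
By (2.5), $|u_s|\,\delta_k(s)\,|v_s|\ge\delta_k(n)\rho_k(n)/\rho_k(s)$. Also $\|T\|_WV_{s,s}\ge A_{s,s}\ge\delta_k(s)$. The inequality $r\omega_0\le\delta$ from (3.2) therefore yields
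$$
S_n:=\sum_{s=0}^n\frac1{\rho_k(s)}\le\frac1{\epsilon\,\rho_k(n)}=\frac{S_n-S_{n-1}}{\epsilon}.
$$
Hence $S_{n-1}\le(1-\epsilon)S_n$, and $1/\rho_k(s)\le S_s\le(1-\epsilon)^{n-s}S_n$. This proves (3.3).

*Sufficiency.* Assume (4). Since $W\le T/\kappa$, it suffices to bound $\operatorname{spr}(|A^{-1}|A)$ uniformly for $A=T_{k,n}$. To include $k=p$, set $\gamma_p\equiv1/4$. Choose a positive diagonal matrix $D'$ with
$$
D'_{n,n}/D'_{n-1,n-1}=\sqrt{\gamma_k(n)}\,/\,c_k(n),
$$
and put $D''=\operatorname{diag}[\delta_k]D'$.

By (2.3), $D''^{-1}\Lambda^kTD'$ is a product of $p+q$ unit bidiagonal matrices, with the lower ones first. By (2.5), the innermost factors have entries $\sqrt{\gamma_k}$. Each step outward multiplies the entries by a translate of some $\gamma_j$, apart from initial zeros. All the entry sequences are therefore geometric, say with constants $C,\theta$.

Each factor, and the absolute value of its inverse, then has row sums at most $C/(1-\theta)$. The factorization restricts to leading blocks. Consequently $\operatorname{spr}(|A^{-1}|A)\le(C/(1-\theta))^{2(p+q)}$ for every $n$. ∎

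### 3.2. Cells and analytic dependence

**Theorem 3.4 (The space of factorizations of an interior matrix).** *Let $T\in\mathcal B_W$ be BTP with $r(T)>0$.*

1. *For fixed $w\in S_p$ and $w'\in S_q$, the PBF with parameters $(g,h)\in\mathcal N^w\times\mathcal N^{w'}$ depends real analytically on the matrix and on the cell coordinates in (c).*
2. *The set of PBFs of $T$ has exactly $p!\,q!$ connected components. They correspond to these products of cells and are homeomorphic to $\mathbb R^{\ell(w)+\ell(w')}$. Only the principal PBF is isolated.*
3. *A PBF is stable with fixed initial entries if and only if $g$ and $h$ both lie in the open cells $\mathcal N_{>0}$.*

*Proof.* The series converge by (3.3), so Theorem 2.3 applies. It suffices to treat the lower side. Put $\theta=1-\epsilon$.

*The leading term of a corner minor.* For $J=\{j_0<\dots<j_{k-1}\}$, let $g_J$ be the minor of $g$ in the rows $J$ and the last $k$ columns. Apply Cauchy–Binet to (2.11), followed by Lindström's lemma on nonintersecting paths [11]. This gives
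$$
\Delta_k(M_n)=\sum_Jg_J\sum_{(s_{i,l})}\ \prod_{i=0}^{k-1}\prod_{l=i+1}^{j_i}\rho_l(s_{i,l}).\tag{3.4}
$$
Here the path starting at level $i$ passes from level $l-1$ to level $l$ inside $G_{s_{i,l}}$. The constraints are
$$
s_{i,l}\ge n,\qquad s_{i,l}\le s_{i,l+1},\qquad s_{i,l}>s_{i+1,l+1}.
$$
They imply $s_{i,l}\ge n+k-1-i$, and equality everywhere is permitted. Let $\mu_J(n)$ be the product belonging to this least array.

In the last $k$ columns of $g$, let $J_k$ index the rows that are independent of the rows above them. Then $g_{J_k}>0$, and $g_J\ne0$ implies $J\ge J_k$ componentwise. Also $J_{k-1}\subset J_k$. By (c), the sets $J_1,\dots,J_{p-1}$ and the cell of $g$ determine each other. Write
$$
\Delta_k(M_n)=\mu_{J_k}(n)\,Z_k(n),\qquad Z_k(n)\ge g_{J_k}>0.\tag{3.5}
$$

*Analyticity.* Each term of $Z_k(n)$ is some $g_J$ times at most $p^2$ factors. Each factor has the form $\rho_l(s)/\rho_l(n+k-1-i)$ or $\rho_l(s)$, with $s\ge n+k-1-i$.

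Choose $\eta>0$ with $(1+\eta)\theta<1$. The numbers $\rho_l(0)$ and $\gamma_l(t)$ are quotients of at most four pivots. By (3.1), a sufficiently small complex perturbation multiplies each of them by a holomorphic function within $\eta$ of one.

Sum independently over all $s_{i,l}$ and use (3.3). This majorizes $Z_k(n)$ by finitely many products of geometric series of ratio $(1+\eta)\theta$. The $g_J$ are polynomials in the cell coordinates. Hence the $Z_k(n)$ are holomorphic and bounded, uniformly in $n$, on a complex neighborhood of the given matrix and coordinates. By Cauchy's estimate and the lower bound in (3.5), the same holds for $\log Z_k(n)$ on a smaller neighborhood.

The quotient $\mu_{J_k}(n+1)/\mu_{J_k}(n)$ is a product of at most $p^2$ numbers $\gamma_l(t)$. Thus (2.8), (2.4), and (3.1) show that the logarithmic changes of $d_n$ and of all noninitial entries are holomorphic and uniformly bounded. The finitely many initial entries are rational in $K_*g$, and $K_*$ is holomorphic by the same majorant. A bounded map into $\ell^\infty$ with holomorphic coordinates is holomorphic. This proves (1).

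*Separation of cells.* By (1), each cell maps continuously into the set of PBFs. The inverse map is continuous because $K$ depends on finitely many entries.

Let $g,g'$ lie in different cells, and take the least $k$ with $J_k\ne J_k'$. Both sets arise by adding one element to $J_{k-1}$, so they are comparable, say $J_k'\ge J_k$. Then $\mu_{J'_k}(n)/\mu_{J_k}(n)$ is a nonempty product of terms $\rho_l(s)$ with $s\ge n$. By (2.9), (2.10), (3.3), and (3.5),
$$
\prod_{s<n+k}\frac{f_{p-k}(s)}{f'_{p-k}(s)}=\frac{\Delta_k(M'_n)}{\Delta_k(M_n)}=\mathrm O(\theta^n).
$$
Each $f_{p-k}(s)$ is a product of $p-k$ factor entries. The two PBFs are therefore at distance at least $p^{-1}\log(1/\theta)$. This proves (2).

*Fixed initial entries.* By Lemma 2.2, fixing the initial entries means fixing $K$. If $g\in\mathcal N_{>0}$, then $K_*(\widetilde T)^{-1}K$ is analytic in $\widetilde T$ and stays in this open set near $T$. The proof of (1), with the entries of $g$ as coordinates, gives stability.

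Suppose $g\notin\mathcal N_{>0}$. Vary the finitely many numbers $\pi_i(n)$ with $n\ge1$ and $n+i<p$. By (2.6), this changes finitely many Metelmann entries, hence finitely many entries of $T$. It varies the numbers $\rho_k(n)$ with $k\ge1$ and $n+k<p$ freely, and fixes all other $\rho_k(n)$ with $k\ge1$.

The left factor $X$ of $K_*$ in (2.7) then covers a neighborhood in $\mathcal N$, so $K_*^{-1}K$ covers a neighborhood of $g$. By (b), this neighborhood is not contained in $\mathcal N_{\ge0}$. Thus arbitrarily close matrices have no PBF with this $K$. ∎

*Proof of Theorem 3.1.* Each $\tau_k(n)$ is a nonzero polynomial that is affine in each matrix entry, hence harmonic. By the minimum principle it is positive on any open set where it is nonnegative. By Lemma 2.1, an open ball of TN matrices therefore consists of BTP matrices.

Let $R$ be the distance from $T$ to the non-TN matrices, and $t_*$ the supremum in the statement. The preceding remark gives $R\le t_*$, and Lemma 3.2 gives $t_*\le r(T)\le R$. Hence the three numbers are equal.

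Apply this equality at any point $T'$ of the open ball of radius $r(T)$. It gives $r(T')>0$, so $T'$ has a PBF by Lemma 3.3 and Theorem 2.3. This proves the distance formulas, and with Lemma 3.3 it proves the equivalence of (1)–(4). These conditions imply (5) and (6) by Theorem 3.4. Each of (5) and (6) implies (2). ∎

**Example 3.5 (The Toeplitz radius).** For Toeplitz $T=[t_{i-j}]$ and $W=\mathbf 1$, both test matrices are Toeplitz. A Toeplitz matrix with positive band entries is BTP exactly when $P(z)=\sum_kt_kz^{k+q}$ has only negative zeros [13, Theorem 4.2]. Thus $r(T)$ is the supremum of the $t\geq0$ for which both polynomials $P(z)\pm t\sum_{j=0}^{p+q}(-z)^j$ have positive coefficients and only negative zeros. For the diagonals $(1,3,1)$ this gives $r(T)=1/3$.

### 3.3. Density of the stable matrices

For positive sequences, write $a\prec b$ when $a/b$ is geometric. A small relative change of a product suffices to put its factors in this order.

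**Lemma 3.6 (Sorting the factors).** *Let $F=\mathcal L(a_1)\cdots\mathcal L(a_m)$ with positive sequences $a_i$, and let $0<\varepsilon<1$. There are positive sequences $a_1'\prec\dots\prec a_m'$ whose product $F'$ satisfies $(1-\varepsilon)F\le F'\le F$.*

*Proof. Two factors.* Given $a,b$, put $\eta(0)=0$ and define recursively
$$
\xi(n)=a(n)\bigl(\varepsilon+(1-\varepsilon)\eta(n-1)\bigr),\qquad
a'=a-\xi,\qquad b'=b+\xi,\qquad \eta=\xi/b'.
$$
For $n\ge1$ one has $0<\eta(n)<1$ and $a'(n)=(1-\varepsilon)(1-\eta(n-1))a(n)$. Hence
$$
a'+b'=a+b,\qquad a'(n)b'(n-1)=(1-\varepsilon)a(n)b(n-1).
$$
So only the second subdiagonal of $\mathcal L(a)\mathcal L(b)$ changes, by the factor $1-\varepsilon$. Since $\varepsilon+(1-\varepsilon)\eta\ge\max(\varepsilon,\eta)$,
$$
0<a'\le(1-\varepsilon)a,\qquad
\prod_{t=s+1}^n\frac{a(t)}{b'(t)}=\prod_{t=s+1}^n\frac{\eta(t)}{\varepsilon+(1-\varepsilon)\eta(t-1)}\le\frac1\varepsilon.\tag{3.6}
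$$

*Preservation of an upper bound.* Suppose $a\prec z$ and $b\prec z$, with common constants $C,\theta$. Then $b'\prec z$ for small $\varepsilon$. To see this, fix $s$ and put
$$
X_n=\prod_{t=s+1}^n\frac{b'(t)}{z(t)},\qquad Y_n=\eta(n)X_n.
$$
Then $Y_s\le X_s=1$ and
$$
Y_n\le\frac{a(n)}{z(n)}\,(Y_{n-1}+\varepsilon X_{n-1}),\qquad X_n=Y_n+\frac{b(n)}{z(n)}X_{n-1}.
$$
Choose $\theta<\vartheta<1$ and put $c=C/(1-\theta/\vartheta)$. Let $X^*,Y^*$ be the maxima of $\vartheta^{s-n}X_n$ and $\vartheta^{s-n}Y_n$ over $s\le n\le N$. Iterating the two relations gives
$$
Y^*\le c(1+\varepsilon X^*),\qquad X^*\le c(1+Y^*).
$$
For $\varepsilon\le1/(2c^2)$ it follows that $X^*\le2(c+c^2)$, independently of $s$ and $N$.

*Induction.* The lemma follows by induction on $m$ together with this additional assertion: if all $a_i\prec z$, one can arrange $a_m'\prec z$. Such a $z$ always exists, namely $z=2\sum a_i$.

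Put $\alpha_1=a_1$. Apply the two-factor step successively to replace $(\alpha_i,a_{i+1})$ by $(a_i'',\alpha_{i+1})$, with parameters so small that $\alpha_{i+1}\prec z$. By (3.6), every $a_i''\prec\alpha_m$. Now apply the induction hypothesis to $a_1'',\dots,a_{m-1}''$, with $\alpha_m$ in place of $z$. There are finitely many steps, and each has arbitrarily small relative error. ∎

**Theorem 3.7 (Approximation by stable matrices).** *Let $T$ be BTP. Take $W=T$, or take $W=\mathbf 1$ if $T$ is bounded. Then $T$ is a limit in $\mathcal B_W$ of matrices satisfying the conditions of Theorem 3.1.*

*Proof. Reduction to a lower product.* Every upper Metelmann factor equals $\Lambda B$ for a nonnegative lower bidiagonal $B$, and $B\Lambda=\Lambda(1\oplus B)$ for every $B$. Hence
$$
T=\Lambda^qB_1\cdots B_m,\qquad m=p+q,
$$
where each $B_i$ is nonnegative and lower bidiagonal, with finitely many zeros on its two diagonals. Replace these zeros by small positive numbers. This slightly changes finitely many entries of the product.

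If $W=\mathbf 1$, rescale the factors from right to left so that each has row sums one. The remaining diagonal factor consists of the row sums of the product, so it is bounded. Add a small constant to this diagonal and to both diagonals of every $B_i$. The change is small in norm, and all band entries are now bounded away from zero.

In either case the product has the form $FD_1$, with $D_1$ positive diagonal and $F$ as in Lemma 3.6. The matrix $T'=\Lambda^qF'D_1$ is arbitrarily close to $T$, and its entries are comparable to those of $W$.

*Interiority.* Form a Metelmann product $L_0U_0$ of bandwidth $(m,1)$ with $\widehat a_i(n+m)=a_i'(n)$, the other noninitial lower entries equal to one, and $\widehat b_1=1/(2\widehat a_m)$. By (2.5) it satisfies condition (4) in relative norm.

A small relative change of $L_0$ that keeps its unit diagonal therefore keeps $L_0U_0$ BTP. The changed $L_0$ is then a lower Metelmann product, hence TN. The matrix $F'$ is $L_0$ without its first $m$ rows and columns, so it also stays TN under such changes.

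Every small relative perturbation of $T'$ has the form $\Lambda^q\widetilde F\widetilde D$, with $\widetilde F$ such a perturbation of $F'$ and $\widetilde D$ positive diagonal. It is therefore TN, and $T'$ satisfies condition (1). ∎

## 4. Matrices with a Toeplitz tail

Let $T_0$ be a BTP Toeplitz matrix with symbol $a(z)=z^{-q}P(z)$, where $P(z)=P(0)\prod_{\nu=1}^{p+q}(1+\beta_\nu z)$ and $\beta_\nu>0$. The following facts are in [13, Theorems 4.24 and 4.25 and the discussion after them].

- The limiting set of eigenvalues of the sections of $T_0$ is an interval $\mathcal I\subset[0,\infty)$ with right endpoint $\min_{z>0}a(z)$.
- For $x\in\mathcal I^\circ$, the roots of $P(z)-xz^q$ consist of a simple pair $\zeta,\bar\zeta$ with $\operatorname{Im}\zeta<0$, together with $q-1$ roots of smaller modulus and a multiset $\mathcal Z_0$ of $p-1$ roots of larger modulus.
- The entries of $(\lambda-T_0)^{-1}$, continued from infinity through the upper half-plane, have boundary values $R^+(x)$ with $(x-T_0)R^+=I$. For large $n$, each column of $R^+$ is a linear combination of $\bar\zeta^{-n}$ and of sequences $n^ev^{-n}$ with $v\in\mathcal Z_0$.

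Sequences of this last form will be called *outgoing*. For a real banded matrix $C$ of finite support, the boundary determinant is $d_C(x)=\det(I-R^+(x)C)$, computed on a leading block containing that support.

**Theorem 4.1 (No interior zeros).** *If $T=T_0+C$ is BTP, then $d_C(x)\ne0$ for every $x\in\mathcal I^\circ$.*

In the setting of [13, Section 4.5], the interior zeros of $d_C$ are exactly the interior atoms of the Favard measure. There are therefore no such atoms, and the zero-spacing and sine-kernel results [13, Theorems 4.55 and 4.56] hold on every compact subinterval of $\mathcal I^\circ$.

The proof compares two bounds on a phase. Fix $x\in\mathcal I^\circ$. No root of $a(z)=x$ is positive. The modulus $|a(\varrho e^{it})|$ is strictly decreasing for $0\le t\le\pi$, so a circle centered at zero carries at most one conjugate pair or one negative root. For a root $v=\varrho e^{-i\vartheta}$ with $0<\vartheta\le\pi$, put
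$$
\Phi(v)=q\vartheta-\sum_\nu\psi_\nu,\qquad \psi_\nu=\arg(1+\beta_\nu\bar v)\in[0,\vartheta].
$$
Since $a(\bar v)>0$, one has $\Phi(v)\in2\pi\mathbb Z$.

**Lemma 4.2 (Counting roots).** *One has $\Phi(\zeta)\le0$, and $\Phi(v)<0$ for $v\in\mathcal Z_0$ with $\operatorname{Im}v\le0$.*

*Proof.* Let $x'=xe^{i\varepsilon}$ with small $\varepsilon>0$, and follow $a-x'$ around the circle $z=\varrho e^{it}$. Write it as $a\,(1-x'/a)$ for $|t|\le\vartheta$, and as $-x'(1-a/x')$ on the other arc. On each arc, the factor in parentheses stays in the open right half-plane and has equal values at the endpoints.

The total change of argument is therefore that of $a$ on the first arc, namely $-2\Phi(v)$. Thus $P(z)-x'z^q$ has exactly $q-\Phi(v)/\pi$ zeros in $|z|<\varrho$. Letting $\varepsilon\to0$ shows that $P(z)-xz^q$ has at most that many. The actual number is $q-1$ for $v=\zeta$ and at least $q+1$ for $v\in\mathcal Z_0$. Since $\Phi(v)\in2\pi\mathbb Z$, both claims follow. ∎

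A real sequence has *type* $(v,\phi)$ if
$$
y_n=c\,n^e\varrho^{-n}\bigl(\cos(n\vartheta+\phi)+\mathrm o(1)\bigr),\qquad c>0,
$$
where $\phi\in\pi\mathbb Z$ is required when $\vartheta=\pi$.

**Lemma 4.3 (Counting sign changes).** *Let $T=T_0+C$ be BTP. If $Ty=xy$ and $y$ has type $(v,\phi)$, then $\Phi(v)\ge0$. If also $y_0=0$, then $\Phi(v)>0$.*

*Proof. Limits of the factors.* Fix $k$, and let $A$ be the semi-infinite matrix with leading blocks $T_{k,n}$. Its upper bandwidth is $m=q+k$. Let $Y$ be the solution of $AY=0$ with $m$ columns whose first $m$ rows form the identity. The maximal minors of a matrix are proportional, up to sign, to the complementary minors of a basis of its kernel. Hence
$$
\tau_k(n)=\bigl|\det Y[\{n,\dots,n+m-1\},\cdot\,]\bigr|\prod_{i<n}A_{i,i+m}.
$$
For large $n$, the columns of $Y$ are combinations of the sequences $n^e(-\beta_\nu)^n$. Up to the sign $(-1)^{mn}$, the determinant is thus a nonzero combination of sequences $n^e\lambda^n$ with $\lambda>0$.

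It follows that $\delta_k(n)$ has a positive limit. By (2.4), so do all Metelmann entries. Passing to the limit along the diagonals factors the symbol $a$. So the limits of the $\widehat a_i$ and the $1/\widehat b_j$ are the numbers $\beta_\nu$, in some order.

*An index.* Let $S$ count sign changes after deleting zeros. Let $n_\ell$ be the largest integer with $n_\ell\vartheta+\phi\le\ell\pi+\vartheta/2$. For large $\ell$, the term $y_{n_\ell}$ has sign $(-1)^\ell$. Between $n_\ell$ and $n_{\ell+1}$ at most one term has a cosine near zero, so there is exactly one sign change. Hence
$$
\iota(y,\phi)=S(y_0,\dots,y_{n_\ell})-\ell
$$
is independent of large $\ell$. It satisfies $\iota(y,\phi+2\pi)=\iota(y,\phi)-2$.

*One factor.* A Metelmann factor maps $y$ to a sequence $z$, where $z_n$ is a nonnegative combination of $y_{n'-1}$ and $y_{n'}$. Here $n'=n$ for a lower factor and $n'=n+1$ for an upper one. The ratio of the two coefficients tends to the corresponding $\beta_\nu$. Thus $z$ has type $(v,\phi')$, with
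$$
\phi'=\phi+(n'-n)\vartheta-\psi_\nu.
$$
Let $n$ be the index $n_\ell$ for $(z,\phi')$. Since $\psi_\nu\le\vartheta$, the number $n'-1$ is at most the index $n_\ell$ for $(y,\phi)$. A TN matrix does not increase $S$ [17], and $z_n$ has the sign of $y_{n_\ell}$. Therefore
$$
S(z_0,\dots,z_n)\le S(y_0,\dots,y_{n'-1},z_n)\le S(y_0,\dots,y_{n_\ell}),\tag{4.1}
$$
that is, $\iota(z,\phi')\le\iota(y,\phi)$. The factor $D$ changes neither signs nor phase. Applying all factors gives $\iota(y,\phi+\Phi(v))\le\iota(y,\phi)$, so $\Phi(v)\ge0$.

*Strictness.* Let $j$ be the index of the first nonzero term of a sequence. The lower factors and $D$ preserve $j$. Since $Ty=xy$, the upper factors together preserve it for $y$.

The factor $\widehat U_q$ has no zero on its superdiagonal, so it decreases any $j\ge1$. If $y_0=0$, some upper factor must therefore increase $j$. The input of that factor has opposite signs at $j$ and $j+1$, and its output vanishes through index $j$. The argument for (4.1) then applies to both sequences starting from index $j+1$. This discards one sign change of the input and none of the output, so the inequality is strict. ∎

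*Proof of Theorem 4.1.* Suppose $d_C(x)=0$. Choose a nonzero vector $f$ in the kernel of the finite matrix $I-R^+C$, and put $y=R^+Cf$. Then $y$ extends $f$, is outgoing, and satisfies $Ty=xy$. No nonzero solution of this equation has finite support, since the lowest diagonal of $T$ is positive.

If the coefficient of $\bar\zeta^{-n}$ in $y$ vanishes, the real or the imaginary part of $y$ is a solution of type $(v,\phi)$ with $v\in\mathcal Z_0$. Lemma 4.3 gives $\Phi(v)\ge0$.

Otherwise, multiply $y$ by a unimodular constant so that $\operatorname{Re}y_0=0$. Then $\operatorname{Re}y$ is a solution of type $(\zeta,\phi)$ with zero first term, and Lemma 4.3 gives $\Phi(\zeta)>0$.

Both cases contradict Lemma 4.2. ∎

## 5. Conclusions and outlook

The sequences $\rho_k$ govern both existence and stability. Summability for $k\ne0$ gives a PBF, and the PBFs then form a product of two TN unitriangular cones. Uniform geometric decay for all $k$, including $k=0$, makes every PBF stable in relative norm. It also separates the cells of these cones into distinct connected components.

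Two questions are not settled here. The radius is exact in weighted entrywise norms, but for the operator norm the results only place it between $r(T)$ and $(p+q+1)r(T)$, with $W=\mathbf 1$. Theorem 4.1 concerns finite modifications, so the problem in [13] of strong asymptotics for diagonals that merely converge remains open.
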